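\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}

\title{The tetrahedron covering density and the triangle-degree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What minimum vertex degree forces every vertex of a $3$-graph to lie in a tetrahedron $K_4^{(3)}$? We show that the threshold density is exactly $19/27$, as conjectured by Falgas-Ravry, Markstr\"om and Zhao.

These authors also conjectured a formula for the least possible maximum triangle-degree $\tau(\rho)$ of a graph of edge density $\rho$. We disprove it on a subinterval of $[\frac{r-1}{r},\frac{r}{r+1}]$ for every $r\ge3$. Our replacement formula is exact on an initial segment of each such interval, and correct to within $O(r^{-4})$ throughout. For large $r$ this determines precisely where their conjecture holds.
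\end{abstract}

\section{Introduction}

Given a $3$-uniform hypergraph ($3$-graph) $F$, one may ask what degree condition forces a host $3$-graph to contain a single copy of $F$, or a perfect tiling by copies of $F$. Covering problems lie between these two questions. They arose in work of Han, Zang and Zhao~\cite{HZZ} on tilings, and were formalised by Falgas-Ravry and Zhao~\cite{FZ}.

A $3$-graph $H$ has an \emph{$F$-covering} if each of its vertices lies in a copy of $F$. Let $c_1(n,F)$ be the largest minimum vertex degree $\delta_1(H)$ of an $n$-vertex $3$-graph $H$ with no $F$-covering, and let $c_1(F)=\lim_{n\to\infty}c_1(n,F)/\binom{n-1}{2}$. Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ} determined $c_1(K_4^{(3)-})$, and other small $3$-graphs have been treated since (see~\cite{MHY}). For the tetrahedron, a construction and a flag algebra computation in~\cite{FMZ} give
\[\frac{19}{27}\le c_1(K_4^{(3)})\le\frac{19}{27}+7.4\times10^{-9},\]
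and the lower bound was conjectured there to be the truth. We prove this, without the use of a computer.

\begin{theorem}\label{thm:cover}
We have $\frac{19}{54}n^2-O(n)\le c_1(n+1,K_4^{(3)})\le\frac{19}{54}n^2$. In particular, $c_1(K_4^{(3)})=\frac{19}{27}$.
\end{theorem}

As observed in~\cite{FMZ}, this is really a question about graphs. The \emph{triangle-degree} $t(x)$ of a vertex $x$ of a graph $G$ is the number of triangles containing $x$, and $t_{\max}(G)=\max_xt(x)$. Set
\[\tau(\rho)=\liminf_{n\to\infty}\min\left\{t_{\max}(G)\big/\tbinom{n-1}{2}:\ v(G)=n,\ e(G)\ge\rho\tbinom n2\right\}.\]

\begin{theorem}\label{thm:graph}
If $G$ is an $n$-vertex graph with $t_{\max}(G)\le e(G)-\frac{11}{54}n^2$, then $e(G)\le\frac{19}{54}n^2$. Consequently $\tau(\frac{19}{27})=\frac8{27}$.
\end{theorem}

The corresponding problem for the \emph{average} triangle-degree was solved asymptotically by Razborov~\cite{Raz}. For the maximum, put
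\[f_S(\rho)=\rho-S^2-(2-3S)(1-\rho),\]
and for $r\ge2$ and $\rho\in[\frac{r-1}{r},\frac r{r+1}]$ let $f(\rho)=\min\{f_{1/r}(\rho),f_{2/(r+1)}(\rho)\}$. It was shown in~\cite{FMZ} that $\tau\le f$, and that this bound cannot be beaten by tripartite graphs.

\begin{conjecture}[Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ}]\label{conj}
$\tau(\rho)=f(\rho)$ for all $\rho\in[\frac12,1)$.
\end{conjecture}

This conjecture is false. For $r\ge2$ and $s\in(\frac1{r+1},\frac1r]$, define
\begin{gather*}
\gamma_s(S)=\frac{S(S-s)(2s-S)}{2-3S},\qquad \Gamma(s)=\min\left\{r\gamma_s(1/r),\ \gamma_s(1-(r-1)s)\right\},\\
\varrho(s)=1-s-\Gamma(s).
\end{gather*}
The function $\varrho$ is continuous on $(0,\frac13]$, and takes every value in $[\frac23,1)$ there.

\begin{theorem}\label{thm:upper}
For every $s\in(0,\frac12]$,
\begin{equation}\label{eq:new}
\tau(\varrho(s))\le\varrho(s)-2s(1-s).
\end{equation}
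Moreover, for every $r\ge3$ we have $\tau(\rho)<f(\rho)$ whenever
\[\rho_r:=\frac{r-1}{r}+\frac{6(r^2-r+1)}{r(2r^2-r+3)^2}<\rho<\frac r{r+1}.\]
\end{theorem}

Note that $\rho_3=\frac{115}{162}$, while $\frac{19}{27}=\frac{114}{162}$. Our last theorem gives lower bounds matching~\eqref{eq:new}.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(i)]
\item There is an absolute constant $\theta_0>0$ such that equality holds in~\eqref{eq:new} whenever $1/s=r+\theta$ for an integer $r\ge2$ and $0\le\theta\le\theta_0$.
\item For all $s\in(0,\frac13]$ we have $\tau(\varrho(s))\ge\varrho(s)-2s(1-s)-O(s^4)$.
\end{enumerate}
\end{theorem}

For comparison, at $1/s=r+\frac12$ the bound~\eqref{eq:new} improves on $f$ by an amount of order $s^3$.

\begin{corollary}\label{cor}
If $r$ is sufficiently large and $\rho\in[\frac{r-1}r,\frac r{r+1})$, then $\tau(\rho)=f(\rho)$ if and only if $\rho\le\rho_r$.
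\end{corollary}

\subsection*{Structure of the paper}
Section~\ref{sec:cover} contains the proofs of Theorems~\ref{thm:cover} and~\ref{thm:graph}, and Section~\ref{sec:tri} those of the remaining results. In Section~\ref{sec:end} we describe what is still open.

\subsection*{Notation}
We write $a_+=\max(a,0)$. All constants implicit in $O(\cdot)$ are absolute.

\section{Covering in $3$-graphs}\label{sec:cover}

\subsection{Proof of Theorem~\ref{thm:cover}}
The construction and the reduction to graphs are both from~\cite{FMZ}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}, assuming Theorem~\ref{thm:graph}]\

\noindent\textbf{Lower bound:} suppose $54\mid n$. Obtain $G$ from the balanced complete tripartite graph by placing an $(n/27)$-regular bipartite graph in each part. Then $e(G)=\frac{19}{54}n^2$, and $t(x)=\frac8{54}n^2$ for all $x$. Let $H$ consist of a new vertex with link graph $G$, together with all triples that are not triangles of $G$. The new vertex lies in no tetrahedron, and $\delta_1(H)\ge\frac{19}{54}n^2-O(n)$. For other values of $n$, delete at most $53$ old vertices.

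\noindent\textbf{Upper bound:} suppose $H$ has $n+1$ vertices and $\delta_1(H)>\frac{19}{54}n^2$, and let $G$ be the link graph of a vertex lying in no tetrahedron. Then $e(G)>\frac{19}{54}n^2$. No triangle of $G$ is an edge of $H$, so $t(x)\le\binom n2-\delta_1(H)<\frac8{54}n^2$ for all $x\in V(G)$. This contradicts Theorem~\ref{thm:graph}.
\end{proof}

\subsection{Non-neighbourhoods and cuts}
Let $G$ be a graph on an $n$-set $V$. Fix $L>0$ and give each vertex mass $L/n$. From now on $|A|$ is the mass of $A\subseteq V$, and $\int_A$ is the mass-weighted sum over $z\in A$. Let $N_x$ be the set of vertices \emph{not} adjacent to $x$, including $x$ itself, and let $q_x=|N_x|$. Thus $2e(G)/n^2=1-L^{-2}\int_Vq_z$. Put
\[\nu(A,B)=\int_A|N_z\cap B|,\qquad\vol A=\nu(A,V),\qquad\partial A=\nu(A,V\setminus A).\]
We shall often use the trivial bound
\begin{equation}\label{eq:cut}
\partial A\ge\int_A(q_z-|A|).
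\end{equation}
For $0<s\le L/2$, call $G$ an \emph{$(L,s)$-graph} if $(e(G)-t_{\max}(G))(L/n)^2\ge s(L-s)$.

\begin{lemma}\label{lem:basic}
Let $\kappa(q)=2q(L-q)-2s(L-s)$. Every vertex $x$ of an $(L,s)$-graph satisfies $q_x\ge s$ and
\begin{equation}\label{eq:basic}
\partial N_x+\int_{N_x}(q_z-q_x)\le\kappa(q_x).
\end{equation}
\end{lemma}
\begin{proof}
Exactly $e(G)-t(x)$ edges meet $N_x$. The ordered pairs meeting $N_x$ have mass $2Lq_x-q_x^2$, and the non-adjacent ones among them have mass $\vol N_x+\partial N_x$. This gives~\eqref{eq:basic}. If $x$ minimises $q_x$, then~\eqref{eq:basic} shows $\kappa(q_x)\ge0$, so $q_x\ge s$.
\end{proof}

Part (i) of the next lemma is a form of the well-known posimodularity of cuts.

\begin{lemma}\label{lem:overlap}
Let $X_1,\dots,X_k\subseteq V$. Let $P_i$ be the set of vertices lying only in $X_i$, and $O_j$ the set of vertices lying in at least $j$ of the sets.
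\begin{enumerate}[(i)]
\item $\sum_i\partial X_i\ge\sum_i\partial P_i+\sum_{j\ge3}\partial O_j$.
\item Let $g=\sum_i|X_i|-|\bigcup_iX_i|$, and suppose that $|X_i\cap X_j|\le\beta\le g$ for all $i\ne j$. As $m$ runs over the numbers $|X_i\setminus P_i|$ $(1\le i\le k)$ and $|O_j|$ $(j\ge3)$, we have
\[\sum m(\sigma-m)\ge2g(\sigma+\beta-g)-2\beta^2\qquad\text{for every real }\sigma.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider a non-adjacent pair whose ends lie in the sets indexed by $I$ and $J$ respectively. If $I=J$ it is counted on neither side. Otherwise it is counted $\#(I\triangle J)$ times on the left, and
\[\mathbf 1_{\#I=1}+\mathbf 1_{\#J=1}+\big|(\#I-2)_+-(\#J-2)_+\big|\le\#(I\triangle J)\]
times on the right.

(ii) A vertex lying in $\mu\ge2$ sets contributes $\mu-1$ to $g$ and $2\mu-2$ to $\sum m$. Hence the numbers $m$ sum to $2g$, each is at most $g$, and any two sum to at most $g+\beta$. So they are majorised by $(g,\beta,g-\beta,0,\dots)$, and $\sum m^2\le g^2+\beta^2+(g-\beta)^2$ by Karamata's inequality.
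\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}
We prove the first assertion here. The second then follows from the graph $G$ constructed above and Lemma~\ref{lem:cont}.

Take $L=27$ and $s=(27-\sqrt{135})/2=7.6905\ldots$, so that the hypothesis says $G$ is an $(L,s)$-graph. Write $u_z=q_z-8$. Then
\[u_z>-0.31\qquad\text{and}\qquad\kappa(8+u)=7+22u-2u^2.\]
We must prove $\int_Vu_z\ge0$. Suppose for a contradiction that $\int_Vu_z<0$.

We shall choose three vertices whose non-neighbourhoods are almost disjoint. A weighted count then produces a vertex which is poorly attached to these three sets, and Lemma~\ref{lem:overlap} shows that no such vertex can exist.

Let $x_1$ minimise $q$. Given $x_1,\dots,x_i$, put
\[N_j=N_{x_j},\qquad C_i=N_1\cup\dots\cup N_i,\qquad M_i=\{z:|N_z\cap C_i|\ge4\},\]
with $C_0=\emptyset$. For $i=1,2$, let $x_{i+1}$ minimise $q$ outside $M_i$. Write $q_j,u_j,\kappa_j$ for $q_{x_j},u_{x_j},\kappa(q_{x_j})$, so that $u_1<0$ and $u_1\le u_2\le u_3$. Define
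\begin{gather*}
B_j=\{z\in N_j\setminus C_{j-1}:q_z<q_j\},\qquad\ell_j=|B_j|,\qquad o_j=|N_j\cap C_{j-1}|<4,\\
\delta_j=o_j+\ell_j,\qquad d_j=\int_{N_j}(q_j-q_z)_+,\qquad d'_j=\int_{B_j}(q_j-q_z).
\end{gather*}
The symbols $\ell,o,\delta,d'$ denote the corresponding sums over $j$. Note that $B_1=\emptyset$, that $B_j\subseteq M_{j-1}$ for $j=2,3$, and that
\begin{equation}\label{eq:dN}
d_j\le(u_j-u_1)\delta_j,\qquad\partial N_j\le\kappa_j+d_j.
\end{equation}
Finally put $U=\sum u_j$, $Q=\sum u_j^2$ and $b=-(u_1+u_2)$, so that $\sum\kappa_j=21+22U-2Q$.

\begin{claim}\label{cl:deg}
The vertices $x_2,x_3$ exist, and $u_2<0.13$, $b>0$, $u_3<\min(0.42,1.3b)$ and $U<0.02$.
\end{claim}
\begin{proof}
Let $m_j=9.75+6.5u_j\ge q_j+\kappa_j/4$. Then $|M_1|\le|N_1|+\partial N_1/4\le m_1<27$, so $x_2$ exists and $0>\int_Vu_z\ge27u_2-(u_2-u_1)m_1$. As $-0.31<u_1<0$, this gives $u_2<0.13$ and $u_2<-u_1$. Hence $0<b\le0.62$.

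Next, $\partial C_2\le\partial N_1-4\ell_2+\partial N_2\le\kappa_1+\kappa_2+o_2$. Therefore
\[|M_2|\le|C_2|+\partial C_2/4\le m_1+m_2<27.\]
So $x_3$ exists, and
\[0>\int_Vu_z\ge27u_3-\sum_{j=1,2}(u_3-u_j)m_j\ge(7.5+6.5b)u_3-b(9.75-3.25b).\]
The resulting upper bound on $u_3$ is less than $1.3b$, increases with $b$, and is below $0.42$ at $b=0.62$. Also $U=u_3-b<b(2.25-9.75b)/(7.5+6.5b)<0.02$.
\end{proof}

In particular $u_3-u_1<0.73$, $Q<0.37$ and $\sum\kappa_j<21.44$. If $P\subseteq N_j\setminus C_{j-1}$ and $m=q_j-|P|$, then $m\ge o_j$ and~\eqref{eq:cut} gives
\begin{equation}\label{eq:private}
\partial P+\int_{N_j}(q_z-q_j)\ge m(q_j-m)-(q_j-q_1)o_j-2d_j'\ge m(q_1-m)-2d'_j.
\end{equation}
Let $R=V\setminus C_3$ and $E=R\cup B_2\cup B_3$, so that $|R|=3-U+o$ and $|E|=3-U+\delta$. Let $\iota(z)$ be the least $j$ with $z\in N_j$, with $\iota=4$ on $R$.

\begin{claim}\label{cl:count}
Let $\Lambda=\sum_{j=2,3}\big(o_j(s-\delta_j)+\ell_j(4-o_j)\big)$. If $\omega_1\ge\omega_2\ge\omega_3>0$, then
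\[\sum_j\omega_j\,\partial N_j\ge\omega_3\Lambda+\int_{z\in E}\ \int_{a\in N_z,\ \iota(a)<\iota(z)}\omega_{\iota(a)}.\]
\end{claim}
\begin{proof}
The left side counts triples $(j,a,z)$ with $a\in N_j$ and $z\in N_a\setminus N_j$, with weight $\omega_j$. The double integral counts those with $j=\iota(a)<\iota(z)$ and $z\in E$. We find further triples of total mass at least $\Lambda$.

Let $a\in N_j\cap C_{j-1}$. The vertices $z\in N_a$ outside $(N_j\cap C_{j-1})\cup B_j$ have mass at least $s-\delta_j$. If $z\notin N_j$, take the triple $(j,a,z)$, in which $j>\iota(a)$. If $z\in N_j$, take $(\iota(a),a,z)$, in which $\iota(z)=j$ and $z\notin E$.

Now let $a\in B_j$. The vertices $z\in N_a\cap(C_{j-1}\setminus N_j)$ have mass at least $4-o_j$. Take the triples $(j,a,z)$, in which $j=\iota(a)>\iota(z)$. All the triples listed are distinct.
\end{proof}

\begin{claim}\label{cl:delta}
$\delta<1.2$.
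\end{claim}
\begin{proof}
We first show $o<3$. We have
\[4\ell\le\partial N_1+\partial N_2\le\kappa_1+\kappa_2+(u_2-u_1)q_2\le17.6-22b,\]
and $u_3-u_1\le0.33+b$. Hence $4d'\le22(0.33+b)(0.8-b)<7.1$. Sum~\eqref{eq:basic} over $x_1,x_2,x_3$, and apply~\eqref{eq:private} and Lemma~\ref{lem:overlap} with $g=o$ and $\beta=\min(o,4)$. This gives
\[2o(s+\beta-o)-2\beta^2\le\sum\kappa_j+2d'<25.\]
For $3\le o\le8$ the left side exceeds $27$, by concavity on $[3,4]$ and on $[4,8]$. So $o<3$.

Put $\phi(m)=m(s-m)$, and apply Claim~\ref{cl:count} with all weights equal to $1$. The double integral is at least $\partial R+4\ell\ge\phi(|R|)+4\ell$, and $\Lambda\ge\phi(o)+(4-2o)\ell$. By~\eqref{eq:dN},
\[\phi(3-U+o)+\phi(o)-0.73o+(7.27-2o)\ell\le21+22U.\]
This remains true when $U$ is increased to $0.02$, so
\[14.03+8.69o-2o^2+(7.27-2o)\ell\le21.44.\]
The left side exceeds $21.5$ if $1.2\le o\le3$, and also if $o<1.2$ and $\ell\ge1.2-o$.
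\end{proof}

The \emph{level} $\lambda(z)$ of a vertex $z$ is the largest $j\le3$ with $q_j\le q_z$. Thus $E=\{z:z\notin C_{\lambda(z)}\}$. Put $\alpha(z)=|N_z\cap C_{\lambda(z)}|$, and note that $\alpha(z)\ge4$ if $\lambda(z)\le2$. Let
\[w=(u_3)_+,\qquad\chi(u)=7-3.5u+\min(u,w).\]
Call $z\in E$ \emph{bad} if $\alpha(z)<\chi(u_z)-2Q-\delta$.

\begin{claim}\label{cl:bad}
There is a bad vertex.
\end{claim}
\begin{proof}
Let $\omega(v)=\frac27-\frac2{49}v$ and $\omega_j=\omega(u_j)$, so that $0.3>\omega_1\ge\omega_2\ge\omega_3>0.268$. The vertices of $N_j\setminus(C_{j-1}\cup B_j)$ have mass $q_j-\delta_j$ and satisfy $u_z\ge u_j$. Hence
\[\int_Vu_z=54+\int_V(u_z-2)\ge\sum_j\big(u_j^2+6u_j+2+(2-u_j)\delta_j\big)+\int_E(u_z-2).\]
Moreover
\[u_j^2+6u_j+2-\omega_j\kappa_j=u_j^2(121-4u_j)/49\ge2.43u_j^2.\]
We also have $(2-u_j)\delta_j-\omega_jd_j\ge1.36\delta_j$, and $\omega_3\Lambda\ge0.75\delta$ by Claim~\ref{cl:delta}. So~\eqref{eq:dN} and Claim~\ref{cl:count} yield
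\[\int_Vu_z\ge2.43Q+2.11\delta+\int_E\big(u_z-2+\omega_{\lambda(z)}\alpha(z)\big).\]
For $z\in E$ write $u=u_z$ and $v=\min(u,w)$. Then $\omega_{\lambda(z)}\ge\omega(v)$, and
\[\omega(v)\chi(u)=2-u+\tfrac2{49}v(3.5u-v)\ge2-u.\]
If no vertex is bad, the last integral is therefore at least
\[-0.3(2Q+\delta)|E|=-0.6Q(3-U)-0.3\delta(3-U+2Q+\delta)\ge-2.36Q-1.77\delta,\]
where we used $3-U\le3.93$. This gives $\int_Vu_z\ge0$, a contradiction.
\end{proof}

Let $y$ be a bad vertex with $q_y$ minimal. Write
\[i=\lambda(y),\qquad u=u_y,\qquad v=\min(u,w),\qquad\alpha=\alpha(y),\qquad Z=N_y\setminus C_i.\]
We first observe that
\begin{equation}\label{eq:minimal}
q_z+|N_z\setminus Z|\ge q_y+\alpha\qquad\text{for all }z\in Z.
\end{equation}
If $q_z\ge q_y$, this holds because $|Z|=q_y-\alpha$. If $q_z<q_y$, then $z$ lies in $E$ and is not bad. As $\chi$ has slope at most $-2.5$, we get $|N_z\cap C_i|\ge\alpha(z)\ge\alpha+2.5(q_y-q_z)$, and again~\eqref{eq:minimal} holds.

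Put $g=\alpha+o_1+\dots+o_i$, so that $g<\chi(u)<7.8$. If $i=3$, then $|Z|\le|R|$ and the badness of $y$ give, respectively,
\begin{equation}\label{eq:two}
u\le g-5-U\qquad\text{and}\qquad3.5u+\ell<7-g+w-2Q.
\end{equation}
Next we check that
\begin{equation}\label{eq:uv}
u\le0.572-0.355v.
\end{equation}
If $u=v$, this follows from $v<0.42$. Otherwise $i=3$ and $v=w$, and~\eqref{eq:two} gives $4.5u<2+w-\sum_j(u_j+2u_j^2)$. Since $-u_j-2u_j^2\le\frac18$, we obtain $u<0.53$ if $v=0$, and $u<\frac12-\frac49v^2$ if $v>0$. Both imply~\eqref{eq:uv}.

\medskip\noindent\textbf{Case 1: $\alpha_j:=|N_y\cap N_j|\ge3.6$ for some $j\le i$.}
Let $Z'=N_y\setminus N_j$, which consists of $Z$ and further vertices of mass $\alpha-\alpha_j$. By~\eqref{eq:minimal}, $q_z+|N_z\setminus Z'|\ge q_y+\alpha_j$ on $Z$. On $Z'\setminus Z$ the same quantity is at least $2s-|Z'|$. Hence
\[\partial Z'+\int_{Z'}(q_z-q_y)\ge\alpha_j(q_y-\alpha_j)-2(q_y-s)(\alpha-\alpha_j).\]
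By~\eqref{eq:cut},
\[\partial(N_j\setminus N_y)+\int_{N_j\cap N_y}(q_z-q_y)+\int_{N_j}(q_z-q_j)\ge\alpha_j(2q_j-q_y-\alpha_j)-2d_j.\]
Add these inequalities, and use Lemma~\ref{lem:overlap}(i), \eqref{eq:basic} and $d_j\le(q_y-s)\delta$. We get
\begin{equation}\label{eq:pair}
\kappa_j+\kappa(q_y)+2(u+0.31)(\alpha+\delta-\alpha_j)\ge2\alpha_j(q_j-\alpha_j).
\end{equation}
Now $u_j\le v$, and~\eqref{eq:pair} remains true when $u_j$ is increased to $v$, because $22-4v>2\alpha_j$.

Put $\xi=2v^2$ if $v<0$, and $\xi=2.5v^2$ if $v\ge0$. Then $\xi\le2Q$. Indeed, if $v<0$ then $|v|\le|u_1|$, and if $v>0$ then $Q\ge u_3^2+b^2/2\ge1.25v^2$ by Claim~\ref{cl:deg}. So $\alpha+\delta<\chi_1:=\chi(u)-\xi$, and the concave function
\[F(a)=2a(8+v-a)-\kappa(8+v)-\kappa(8+u)-2(u+0.31)(\chi_1-a)\]
satisfies $F(\alpha_j)\le0$, where $3.6\le\alpha_j<\chi_1$. We obtain a contradiction by showing that $F(3.6)>0$ and $F(\chi_1)\ge0$.

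Since $v-\xi\le0.4-v$, we have $\chi_1-3.6\le3.8-3.5u-v$, whence
\[F(3.6)\ge15.324-14.18v+2v^2-27.43u+9u^2+2uv.\]
This decreases with $u$ in our range. By~\eqref{eq:uv} it is at least
\[2.578696-6.95343v+2.424225v^2,\]
which exceeds $0.08$ for $v\le0.42$.

Next, writing $p=u-v\ge0$, we have
\[F(\chi_1)=p(20-38v-22.5p)-13.5v^2+\xi(12-12v-14p-2\xi).\]
If $v<0$, then $p=0$ and $F(\chi_1)=v^2(10.5-24v-8v^2)\ge0$. If $0\le v<0.42$, then $p\le0.572-1.355v$ by~\eqref{eq:uv}, and so
\begin{align*}
F(\chi_1)&=p(20-38v-22.5p-35v^2)+v^2(16.5-30v-12.5v^2)\\
&\ge p(3.9-35v^2)+1.69v^2.
\end{align*}
This is non-negative for $v\le\frac13$. It is also non-negative for $v>\frac13$, since then $p<0.13$ and $35v^2-3.9\le13v^2$.

\medskip\noindent\textbf{Case 2: $|N_y\cap N_j|<3.6$ for all $j\le i$.}
Then $i\ge2$. We have $g\ge4$ if $i=2$, and $g\ge5+u+U>3.6$ if $i=3$. By~\eqref{eq:minimal},
\[\partial Z+\int_{N_y}(q_z-q_y)\ge\alpha|Z|-\alpha(q_y-q_1)=\alpha(q_1-\alpha).\]
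Sum~\eqref{eq:basic} over $y,x_1,\dots,x_i$. Then apply this bound, \eqref{eq:private}, and Lemma~\ref{lem:overlap} with $\sigma=q_1$ and $\beta=3.6$, which is permissible by Claim~\ref{cl:delta}. We obtain
\begin{equation}\label{eq:multi}
2g(q_1+3.6-g)-25.92\le\kappa(q_y)+\sum_{j\le i}\kappa_j+1.46\ell.
\end{equation}
If $i=2$, then $\kappa(q_y)\le\kappa_3$ and the right side is less than $24$. The left side exceeds $28$ for $4\le g\le7.8$. So $i=3$.

Put $\Phi(g)=2g(11.6-g)-54.42$. As $\kappa(q_y)\le7.5+20u$, inequality~\eqref{eq:multi} gives
\[\Phi(g)\le20u+1.46\ell+22U+2g|u_1|-2Q.\]
Below we use $U<0.02$, $|u_1|<0.31$ and $Q\ge u_1^2+w^2$.

If $5.45\le g\le7.8$, bound $20u+1.46\ell$ by $\frac{40}7(3.5u+\ell)$ and apply~\eqref{eq:two}:
\[\Phi(g)-\tfrac{40}7(7-g)<22U+\tfrac{40}7w+2g|u_1|-\tfrac{94}7Q\le0.62g-0.24.\]
If $3.6\le g\le5.45$, bound it instead by $14.4u+1.6(3.5u+\ell)$ and apply~\eqref{eq:two}:
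\[\Phi(g)-12.8g+60.8<7.6U+1.6w+2g|u_1|-5.2Q\le0.62g-0.22.\]
Both left sides are concave in $g$. At $g=5.45$ they both exceed $3.65$, while both right sides are below $3.16$. The first exceeds $9$ at $g=7.8$, and the second exceeds $17$ at $g=3.6$. So each inequality fails throughout its range. This final contradiction completes the proof.\qed

\section{Triangle-degree in graphs}\label{sec:tri}

\begin{lemma}\label{lem:cont}
The function $\tau$ is continuous on $[0,1)$. If every $(1,s)$-graph satisfies $2e(G)/n^2\le\rho$, where $\rho<1$, then $\tau(\rho)\ge\rho-2s(1-s)$.
\end{lemma}
\begin{proof}
In a large graph of density $\rho$, add each missing edge independently with probability $p$. With high probability the density rises by $p(1-\rho)+o(1)$, and $t_{\max}/\binom{n-1}2$ by at most $3p+o(1)$. As $\tau$ is non-decreasing, it is therefore continuous. If $\tau(\rho)<\rho-2s(1-s)$, the same inequality holds for some $\rho'>\rho$, and this yields large $(1,s)$-graphs with $2e(G)/n^2>\rho$.
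\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
The following construction extends the lower interval construction of~\cite{FMZ}, in which all parts are equal. The version with one large part has the same shape as Lo's graphs for the minimum degree problem~\cite{Lo}, but we equalise triangle-degrees rather than degrees.

\begin{construction}\label{con}
Let $r\ge2$, and let $S_1,\dots,S_r\in[s,2s]$ be less than $\frac23$ and sum to $1$. Put
\[q(S)=s+\frac{\gamma_s(S)}S=\frac{2s(1-s)-S^2}{2-3S}.\]
Take a complete $r$-partite graph with parts of sizes $S_jn$, and place in the $j$th part a regular bipartite graph of degree $(S_j-q(S_j))n$.
\end{construction}

This is possible up to rounding, since $q(S_j)\ge s\ge S_j/2$ and
\[S_j-q(S_j)=\frac{2(S_j-s)(1-s-S_j)}{2-3S_j}\ge0.\]
Rounding is harmless by Lemma~\ref{lem:cont}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The graph in Construction~\ref{con} has density $1-s-\sum_j\gamma_s(S_j)$. Let $x$ lie in a part of size $Sn$. Every edge inside this part meets $N_x$, so
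\[2(e(G)-t(x))/n^2=2q(S)(1-S)+S(S-q(S))=2s(1-s).\]
Taking either $r$ equal parts, or $r-1$ parts of size $sn$ and one of size $S_\star n$ with $S_\star=1-(r-1)s$, proves~\eqref{eq:new}.

Now let $r\ge3$ and $\frac1{r+1}<s<\frac1r$. For $S<\frac23$, the right side of~\eqref{eq:new} is less than $f_S(\varrho(s))$ if and only if $\Gamma(s)<\gamma_s(S)/S$. It equals $f_S(\varrho(s))$ if $\Gamma(s)=\gamma_s(S)/S$.

First let $S=2/(r+1)$. Then $(2s-S)/S=2s-S_\star>0$ and $s<S_\star<S$. Since $x(x-s)/(2-3x)$ increases on $[s,\frac23)$, we get $\gamma_s(S_\star)<\gamma_s(S)/S$.

Next let $S=1/r$. Then $(S-s)/S=S_\star-s>0$. So $\gamma_s(S_\star)-\gamma_s(S)/S$ has the same sign as
\[\frac{S_\star(2s-S_\star)}{2-3S_\star}-\frac{S(2s-S)}{2-3S},\]
and hence as
\[4s-2(S_\star+S)+3S_\star S=\frac{(2r^2-r+3)s-(2r-1)}r.\]
Put $s_r=(2r-1)/(2r^2-r+3)$, which exceeds $\frac1{r+1}$ as $r\ge3$. We have shown that $\tau(\varrho(s))<f(\varrho(s))$ for $\frac1{r+1}<s<s_r$. Direct calculation gives $\varrho(s_r)=\rho_r$ and $\varrho(\frac1{r+1})=\frac r{r+1}$, so the theorem follows by continuity of $\varrho$.
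\end{proof}

For example, let $n=90m$. Join two independent sets of size $24m$ and a $16m$-regular bipartite graph on $42m$ vertices completely to one another. This shows that $\tau(\frac{488}{675})\le\frac{224}{675}<\frac{301}{900}=f(\frac{488}{675})$.

\subsection{Proof of Theorem~\ref{thm:lower}}
We rescale the masses so that a $(1,s)$-graph becomes an $(L,1)$-graph, where $L=1/s=r+\theta$ and $0\le\theta<1$. Put
\[h_z=q_z-1\ge0,\qquad W=2L-3\ge1,\qquad\gamma(S)=\frac{S(S-1)(2-S)}{2L-3S}.\]
Then $2e(G)/n^2=1-s-s^2\int_Vh_z$ and $\gamma_s(sS)=s^2\gamma(S)$. Inequality~\eqref{eq:basic} gives
\begin{equation}\label{eq:crude}
\partial N_x\le\kappa(q_x)+q_xh_x\le Wh_x.
\end{equation}
Blowing up $G$ changes none of these quantities, so we may assume that single vertices have arbitrarily small mass.

\begin{lemma}\label{lem:set}
Let $A$ be a set of mass $S$ in an $(L,1)$-graph, and let
\[\Psi_A(z)=\partial(A\setminus N_z)-\partial A+|A\cap N_z|\,h_z.\]
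Then
\[(2L-3S)\int_Ah_z\ge S(S-1)(2-S)+(4-3S)\,\partial A+2\int_{V\setminus A}\Psi_A(z).\]
\end{lemma}
\begin{proof}
Write $Y_z=A\cap N_z$ and $\alpha_z=|Y_z|$. By Goodman's count~\cite{Good}, the ordered pairwise non-adjacent triples in $A$ have mass at most $S^3-3\int_A\alpha_z(S-\alpha_z)$. Hence
\[\int_A\nu(N_z,N_z)\le S^3-3\int_A\alpha_z(S-\alpha_z)+2\int_{V\setminus A}\nu(Y_z,Y_z)+\int_A(q_z-\alpha_z)^2.\]
Inequality~\eqref{eq:basic} says that $2\vol N_z-\nu(N_z,N_z)\le2Lq_z-q_z^2-2(L-1)$. Integrate this over $A$, using
\[\int_A\vol N_z=\int_V\alpha_zq_z,\qquad\int_A\alpha_z=\vol A-\partial A,\qquad\int_A\alpha_z(q_z-\alpha_z)=\int_{V\setminus A}\nu(Y_z,A).\]
This gives
\[(2L-3S)\int_Ah_z\ge S(S-1)(2-S)-3S\,\partial A+2\int_{V\setminus A}\big(2\nu(Y_z,A)-\nu(Y_z,Y_z)+\alpha_zq_z\big).\]
Finally, $2\nu(Y_z,A)-\nu(Y_z,Y_z)=\partial(A\setminus N_z)-\partial A+\vol Y_z$. So the integrand is at least $\Psi_A(z)+2\alpha_z$, and $\int_{V\setminus A}\alpha_z=\partial A$.
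\end{proof}

\begin{lemma}\label{lem:opt}
If $T_1,\dots,T_r\ge1$ sum to $L$, then $\sum_j\gamma(T_j)\ge\min\{r\gamma(L/r),\gamma(1+\theta)\}$.
\end{lemma}
\begin{proof}
With $y=2L-3S$, the function $\gamma(S)$ is an affine function plus $y^2/27+K/y$, where $K=\frac{2L}3(\frac{2L}3-1)(2-\frac{2L}3)$. If $r=2$, then $K>0$, so $\gamma$ is convex and we are done.

Otherwise $K\le0$, so $\gamma''$ is non-increasing. Also $\gamma''(1)>0$. At a minimum, at most one $T_j$ satisfies $\gamma''(T_j)<0$, and by Jensen's inequality we may take the others to be equal. So the values of $y$ are $y_0+z$ (taken $r-1$ times) and $y_0-(r-1)z$, where $y_0=2L-3L/r$ and $z\ge0$. Then
\[\sum_j\gamma(T_j)-r\gamma(L/r)=r(r-1)z^2\left(\frac1{27}+\frac K{y_0(y_0+z)(y_0-(r-1)z)}\right).\]
The bracket is non-increasing in $z$. So this expression is either always non-negative, or least when $z$ is largest, that is, when $r-1$ of the $T_j$ equal $1$.
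\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $\theta$ be small. By Lemmas~\ref{lem:cont} and~\ref{lem:opt}, it suffices to find $T_1,\dots,T_r\ge1$ with sum $L$ and $\int_Vh_z\ge\sum_j\gamma(T_j)$. We may assume that $\int_Vh_z\le\gamma(1+\theta)=O(\theta/W)$.

For $j=1,\dots,r$, let $x_j$ minimise $h$ on $V_j=\{z:|N_z\cap C_{j-1}|<\frac12\}$, where $C_{j-1}=\bigcup_{i<j}N_{x_i}$. Write $h_j=h_{x_j}$ and $h_0=0$. If $W\sum_{i<j}h_i\le\frac16$, then~\eqref{eq:crude} gives $|V\setminus V_j|\le|C_{j-1}|+2\partial C_{j-1}\le j-\frac12$. So $x_j$ exists, and
\[\int_Vh_z\ge\sum_{i\le j}(h_i-h_{i-1})\big(r-i+\tfrac12\big)\ge\tfrac12\sum_{i\le j}h_i.\]
By induction all the $x_j$ exist, and $W\sum_jh_j=O(\theta)$. The disjoint sets $N_{x_j}\setminus C_{j-1}$ each have mass more than $\frac12$, and their values of $\partial$ sum to at most $2\sum_j\partial N_{x_j}=O(\theta)$.

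Now choose disjoint sets $A_1,\dots,A_r$, each of mass at least $\frac14$, minimising $\sum_j\partial A_j$. This minimum is $O(\theta)$. Put $S_j=|A_j|$ and $Z=V\setminus\bigcup_jA_j$. Since $\partial A_j\ge S_j(1-S_j)$, we have $\sum_j(1-S_j)_+=O(\theta)$. Hence $S_j=1+O(\theta)$ and $|Z|=O(\theta)$.

Let $z\notin A_j$, and put $Y_j=A_j\cap N_z$ and $\alpha_j=|Y_j|$. Moving $z$ into $A_j$ does not decrease $\sum_i\partial A_i$, so $\alpha_j\le q_z/2$. Therefore
\[\Psi_{A_j}(z)=\partial Y_j-2\nu(Y_j,V\setminus A_j)+\alpha_jh_z\ge\alpha_j(q_z-\alpha_j)-2\partial A_j\ge\alpha_j/2-2\partial A_j.\]
It follows that $\Psi_{A_j}(z)\ge0$ when $|A_j\setminus N_z|<\frac14$. When $|A_j\setminus N_z|\ge\frac14$, the same holds by minimality.

If $z\in Z$, then $\sum_j\alpha_j\ge1-|Z|$, and so $\sum_j\Psi_{A_j}(z)\ge\frac12-O(\theta)$. Moreover $Wh_z\ge\frac13-O(\theta)$. This is clear if $h_z>1$, and otherwise it follows from
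\[Wh_z\ge\partial N_z\ge\sum_j\big(\alpha_j(1-\alpha_j)-\partial A_j\big)\ge\frac{1-h_z}2-O(\theta).\]

Put $S_j'=\max(S_j,1)$. Using $\partial A_j\ge S_j(1-S_j)$ when $S_j<1$, we see that
\[S_j(S_j-1)(2-S_j)+(4-3S_j)\,\partial A_j\ge(2L-3S_j)\gamma(S_j')\]
for every $j$. Also $2L-3S_j=(1+O(\theta))W$. Summing Lemma~\ref{lem:set} over $j$ and adding $\int_Zh_z$ gives
\[\int_Vh_z\ge\sum_j\gamma(S_j')+\frac{4/3-O(\theta)}W\,|Z|.\]
On $[1,1+O(\theta)]$ we have $\gamma'=(1+O(\theta))/W$. So we may add $|Z|$ to $S_1'$, and then decrease the $S'_j$ towards $1$ until their sum is $L$. This gives the required $T_j$.
\end{proof}

For part (ii) we use the following resolution of the Gan--Loh--Sudakov conjecture. Its relevance to minimising triangles under a minimum degree condition is pointed out in~\cite{Chase}.

\begin{theorem}[Chase~\cite{Chase}]\label{thm:chase}
A graph with maximum degree at most $D$ on $a(D+1)+b$ vertices, where $0\le b\le D$, has at most $a\binom{D+1}3+\binom b3$ triangles.
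\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\psi$ be the $1$-periodic Lipschitz function with $\psi(\theta)=\theta-\theta^3$ on $[0,1]$. We claim that every $(L,1)$-graph satisfies
\begin{equation}\label{eq:psi}
W\int_Vh_z\ge\psi(L)-O(1/L).
\end{equation}
We may assume that $\int_Vh_z\le1/W$. By~\eqref{eq:crude}, the left side is at least $\int_V\partial N_z$. This is the mass of ordered induced two-edge paths in the complement of $G$, so it does not increase when vertices are deleted. It also equals $\int_Vq_z^2-T$, where $T$ is the mass of ordered pairwise non-adjacent triples.

Delete the vertices with $h_z>1$, whose mass and volume are $O(1/L)$. The remaining graph has mass $L'=L-O(1/L)$, and satisfies $q_z\le2$ and $\int q_z^2\ge L'-O(1/L)$. Adding edges of mass $O(1/L)$ makes every $q_z$ at most $1$, and changes $T$ by $O(1/L)$. Theorem~\ref{thm:chase}, applied to the complement, now gives $T\le L'-\psi(L')+O(1/L)$. This proves~\eqref{eq:psi}.

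Thus every $(1,s)$-graph has $2e(G)/n^2\le1-s-\frac12s^3\psi(1/s)+O(s^4)$, while $\Gamma(s)\le\frac12s^3\psi(1/s)+O(s^4)$. The function $s^3\psi(1/s)$ has slope $O(s)$. So if $C$ is a large constant and $s$ is small, then every $(1,s+Cs^4)$-graph has $2e(G)/n^2\le\varrho(s)$, and Lemma~\ref{lem:cont} applies. For $s$ bounded away from $0$ the statement is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $1/s_r=r+3/(2r-1)$. So for large $r$, Theorem~\ref{thm:lower}(i) applies to all $s\in[s_r,\frac1r]$. For these $s$, the proof of Theorem~\ref{thm:upper} shows that $\Gamma(s)=r\gamma_s(1/r)$, and hence $\tau(\varrho(s))=f_{1/r}(\varrho(s))$. As $\tau\le f\le f_{1/r}$, this gives $\tau=f$ on $[\frac{r-1}r,\rho_r]$. Theorem~\ref{thm:upper} covers the rest of the interval.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not determined $\tau$ completely. Theorems~\ref{thm:graph} and~\ref{thm:lower} suggest the following replacement for Conjecture~\ref{conj}.

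\begin{conjecture}
Equality holds in~\eqref{eq:new} for every $s\in(0,\frac12]$, and $\tau(\rho)=\rho-\frac49$ for $\frac{11}{18}\le\rho\le\frac23$.
\end{conjecture}

On $[\frac12,\frac23]$ this agrees with Conjecture~\ref{conj}. In that range we have proved it only on an initial segment, and it remains open elsewhere.

The exact value of $c_1(n,K_4^{(3)})$ is also unknown, since Theorem~\ref{thm:cover} leaves a gap of order $n$. The bipartite graphs in the lower bound construction may be replaced by any triangle-free graphs of the same degree, so an exact result would have to contend with many near-extremal configurations.

\end{document}
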